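# Supersolvable descent from a fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the supersolvable descent theorem of Harpaz and Wittenberg, in its full generality. The proof uses no fibration theorem, no descent under tori, and no Graber–Harris–Starr theorem. Its geometric input is that an automorphism of prime order of a smooth projective rationally connected variety has a fixed point.

## 1. Introduction

Let $k$ be a number field, $\Omega$ its set of places, and $\Gamma_k=\operatorname{Gal}(\bar k/k)$. For a smooth geometrically irreducible $k$-variety $X$, give $X(k_\Omega)=\prod_vX(k_v)$ the product topology. Write
$$\mathrm{BM}(X)=X(k_\Omega)^{\operatorname{Br}_{\rm nr}(X)}$$
for the closed subset orthogonal to the unramified Brauer group. We call a variety *rationally connected* if its smooth proper models over $\bar k$ are rationally connected.

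A *finite descent type* on $X$ is an irreducible finite étale cover $\bar Y\to X_{\bar k}$ such that $\bar k(\bar Y)/k(X)$ is Galois. It gives an extension
$$1\to\bar G\to E\to\Gamma_k\to1,\qquad \bar G=\operatorname{Aut}(\bar Y/X_{\bar k}),\quad E=\operatorname{Aut}(\bar Y/X).\tag{1}$$
It is *supersolvable* if there is a chain $1=\bar G_0\subset\dots\subset\bar G_r=\bar G$ of normal subgroups of $E$ with cyclic successive quotients. Normality in $E$ is the same as normality in $\bar G$ together with stability under the outer Galois action. A *torsor of type* $\bar Y$ is an $X$-scheme $Y$ such that $Y_{\bar k}\cong\bar Y$ over $X_{\bar k}$.

**Theorem 1** (Harpaz–Wittenberg [HW24, Theorems 1.4 and 3.1]). *Let $X$ be a smooth geometrically irreducible variety over $k$, and let $\bar Y$ be a rationally connected supersolvable finite descent type on $X$. Then*
$$\mathrm{BM}(X)=\overline{\bigcup_{f:Y\to X}f(\mathrm{BM}(Y))},$$
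*where $f$ ranges over the torsors of type $\bar Y$. In particular, if $Y(k)$ is dense in $\mathrm{BM}(Y)$ for all such $Y$, then $X(k)$ is dense in $\mathrm{BM}(X)$.*

### Earlier proofs

The simplest earlier proof I know is the original one. It reduces to a cyclic group and embeds that group in a torus. It then applies four results:

1. descent under tori for the full unramified Brauer group [HW20, Théorème 2.1 and Corollaire 2.2];
2. a refinement of the fibration theorem over quasi-trivial tori [HW20, Théorème 4.2], which rests on Harari's fibration method [Har94, Har97];
3. the Graber–Harris–Starr theorem [GHS03];
4. results on the elementary obstruction [CTSa87, Wit08], which show that a torsor of the given type exists.

Demeio [Dem26] has extended the theorem to solvable groups. His much longer proof follows the same strategy with a new fibration theorem, proved using Rédei symbols and a combinatorial lemma of Smith. For connected linear groups, descent is due to Linh [Lin23], with a simpler proof by Tian [Tia26]. Those two results do not cover finite groups.

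### What is new

The new contribution is the proof, which uses none of the results 1–4 and no lemma of [HW20] or [HW24].

We reduce to a torsor $Y\to X$ under a group $G$ of prime order and choose an equivariant compactification $V$ of $Y$. A geometric fixed point of $V$ then serves two purposes.

* It forces invariant classes on any twist of $V$ to come from $[V/G]$. As a result, one finite set of classes on $[V/G]$ controls the Brauer–Manin obstruction on all sufficiently general twists (§4).
* It is a point of every twist, defined over one fixed number field, at which these classes vanish. It supplies local points at the new places where the twist ramifies (§5).

The twist is found by one application of Harari's formal lemma and one of Poitou–Tate duality.

Several ideas are borrowed. The induction in §3 is that of [HW24], continued down to prime order. Passing to a general member of a family, and killing Brauer classes along a section at split places, are ideas from the fibration method [Har94, Har97, Dem26]. Translating local points by the group also occurs in [HW20, §2]. The Brauer group of $[V/G]$ is used to study quotient varieties in [KT24].

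## 2. Standard facts

We use the Brauer–Hasse–Noether exact sequence, local Tate duality, Chebotarev's theorem, the Lang–Weil estimate [LW54], equivariant resolution of singularities [Kol07, Chapter 3], and the following three facts. We write $\operatorname{Br}V/\operatorname{Br}k$ for the cokernel of $\operatorname{Br}k\to\operatorname{Br}V$.

**(RC)** ([Deb01, Corollary 4.18], [CTSk21, Chapter 5].) *If $V$ is smooth, projective and rationally connected over $k$, and $\bar V=V_{\bar k}$, then $\chi(\mathcal O_{\bar V})=1$, the group $\operatorname{Pic}\bar V$ is free of finite rank, and $\operatorname{Br}\bar V$ is finite.*

The kernel of $\operatorname{Br}V/\operatorname{Br}k\to\operatorname{Br}\bar V$ embeds in $H^1(k,\operatorname{Pic}\bar V)$. So $\operatorname{Br}V/\operatorname{Br}k$ is finite. It is killed by $e\cdot|\operatorname{Br}\bar V|$, where $e$ is the order of the image of $\Gamma_k$ in $\operatorname{Aut}(\operatorname{Pic}\bar V)$.

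Since evaluation of a Brauer class is locally constant, this finiteness gives the following *moving principle*. If $U$ is a dense open subset of a smooth rationally connected variety $W$, then a point of $\mathrm{BM}(W)$ can be moved into $\mathrm{BM}(U)$ by arbitrarily small changes to those of its components that lie outside $U$.

**(FL)** (Formal lemma; [Har94, Corollaire 2.6.1], [CTSk21, Theorem 13.4.3].) *Let $X$ be smooth and geometrically irreducible, $B\subset\operatorname{Br}X$ a finite subgroup, and $S_0\subset\Omega$ a finite set. Every point of $\mathrm{BM}(X)$ agrees on $S_0$ with an adelic point of $X$ orthogonal to $B$.*

It makes no difference whether the initial point is assumed adelic, since an unramified class vanishes on $X(k_v)$ for almost all $v$.

**(PT)** (Poitou–Tate; [NSW08, 8.6.10].) *Let $G$ be a finite $\Gamma_k$-module and $\hat G=\operatorname{Hom}(G,\bar k^*)$. Let $P$ be the restricted product of the groups $H^1(k_v,G)$ with respect to their unramified subgroups. Every continuous character of $P$ that kills the image of $H^1(k,G)$ has the form $(\tau_v)\mapsto\sum_v\operatorname{inv}_v(\chi\cup\tau_v)$ for some $\chi\in H^1(k,\hat G)$.*

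## 3. Reduction to prime order

Let $Y\to X$ be a torsor under a finite commutative $k$-group $G$, with class $[Y]\in H^1(X,G)$. We write $Y^\sigma$ for its twist by a cocycle $\sigma$, and use the same letter for the class of $\sigma$. Twists are normalised so that $x\in X(k_v)$ lifts to $Y^\sigma(k_v)$ exactly when $[Y](x)=\sigma_v$ in $H^1(k_v,G)$.

**Proposition 2.** *Let $G$ be a finite $k$-group scheme of prime order $p$. Let $Y\to X$ be a $G$-torsor, with $X$ and $Y$ smooth, affine and rationally connected. Let $(x_v)\in\mathrm{BM}(X)$, and let $S_0\subset\Omega$ be finite. Then there are $\sigma\in H^1(k,G)$ and $(y_v)\in\mathrm{BM}(Y^\sigma)$ such that $y_v$ lies above $x_v$ for all $v\in S_0$.*

*Proof of Theorem 1, assuming Proposition 2.* The inclusion $\supset$ holds because $\operatorname{Br}_{\rm nr}$ is functorial and $\mathrm{BM}(X)$ is closed. For the other inclusion, let $\mathcal U\subset X(k_\Omega)$ be an open set meeting $\mathrm{BM}(X)$. We need a torsor $f:Y\to X$ of type $\bar Y$ such that $f(\mathrm{BM}(Y))$ meets $\mathcal U$. Note that $X$ and all intermediate covers are rationally connected, being dominated by $\bar Y$.

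Suppose first that $\bar G$ has prime order $p$. Then (1) makes $\bar G$ into a Galois module $G$ and defines a class $\eta\in H^2(k,G)$. A point of $X(k_v)$ gives a lifting $\Gamma_{k_v}\to\pi_1(X)\to E$, so $\eta$ vanishes at every place.

Over some extension $k'/k$ of degree dividing $p-1$ we have $G\cong\mu_p$, and so $H^2(k',G)\cong(\operatorname{Br}k')[p]$. Thus $\eta_{k'}=0$ by Brauer–Hasse–Noether, and $\eta=0$ by corestriction. A splitting of (1) descends $\bar Y$ to a $G$-torsor $Y\to X$, all of whose twists have type $\bar Y$.

Choose a dense affine open $X^0\subset X$. By the moving principle, $\mathcal U$ contains a point of $\mathrm{BM}(X^0)$. Apply Proposition 2 over $X^0$ to this point, with $S_0$ so large that every point agreeing with it on $S_0$ lies in $\mathcal U$. This settles the case of prime order.

In general, we use induction on $|\bar G|$, the case $\bar G=1$ being trivial. We may assume $\bar G_{r-1}\ne\bar G$. Let $N\subset\bar G$ be the preimage of a subgroup of prime index in $\bar G/\bar G_{r-1}$. Subgroups of a cyclic group are characteristic, so $N$ is normal in $E$.

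The case of prime order gives a torsor $f':Y'\to X$ of type $\bar Y/N$ such that $f'^{-1}(\mathcal U)$ meets $\mathrm{BM}(Y')$. Identify $Y'_{\bar k}$ with $\bar Y/N$. Then $\bar Y$ is a finite descent type on $Y'$ with group $N$. The chain $(\bar G_i\cap N)_i$ shows that it is supersolvable, because $\operatorname{Aut}(\bar Y/Y')\subset E$. Apply the induction hypothesis to $Y'$ and $f'^{-1}(\mathcal U)$, and compose the resulting map $Y\to Y'$ with $f'$. ∎

The rest of the paper proves Proposition 2. We keep its notation and put $\bar G=G(\bar k)$.

## 4. The Brauer groups of the twists

Embed $Y$ equivariantly as a closed subvariety of a linear representation of $G$. An equivariant resolution of its projective closure is a smooth projective $G$-variety $V$ containing $Y$ as a dense open subset.

**The fixed point.** *The group $\bar G$ fixes a point $z\in V(\bar k)$.* Otherwise it would act freely, its order being prime. Riemann–Roch would then give $1=\chi(\mathcal O_{\bar V})=p\,\chi(\mathcal O_{\bar V/\bar G})$, which is impossible.

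Let $\mathcal X=[V/G]$ be the quotient stack, which contains $X$ as an open subset. We use it only through its étale cohomology, that is, the equivariant cohomology of $V$. Each torsor $Y^\sigma\to X$ extends to a $G$-torsor
$$f_\sigma:V^\sigma\to\mathcal X.$$
Over $\bar k$ all these torsors equal $\bar V\to\mathcal X_{\bar k}$. Twisting composes the action of $\gamma\in\Gamma_k$ on $\bar V$ with $\sigma(\gamma)$, up to a sign convention that plays no role.

Write $H^i(-)$ for étale cohomology with coefficients in the sheaf $\mu$ of all roots of unity, and put $M=H^2(\bar V)$. For a smooth variety $W$, Kummer theory gives a surjection $H^2(W)\to\operatorname{Br}W$, which is bijective for the spectrum of a field. We use this map to pair $H^2(W)$ with local points.

By (RC) and Kummer theory, $H^1(\bar V)=0$ and there is an exact sequence
$$0\to\operatorname{Pic}\bar V\otimes\mathbf Q/\mathbf Z\to M\to\operatorname{Br}\bar V\to0.$$
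Hence $M[n]$ is finite for every $n\geq1$, and some open subgroup of $\Gamma_k$ acts trivially on $M$. For any twist $W=V^\sigma$ and any finite extension $F/k$, the Hochschild–Serre spectral sequence shows that
$$H^1(W_F)=H^1(F)=F^*\otimes\mathbf Q/\mathbf Z,\qquad \operatorname{Br}F\to H^2(W_F)\to M\ \text{ is exact.}\tag{2}$$

**Lemma 3.** *There is a finite set $A\subset H^2(\mathcal X)$ such that, for every $\sigma$, the image of $H^2(\mathcal X)$ in $\operatorname{Br}V^\sigma/\operatorname{Br}k$ is generated by the image of $A$.*

*Proof.* The group $\bar G\rtimes\Gamma_k$ acts on $\operatorname{Pic}\bar V$ through a finite group, which contains the image of every twisted Galois action. So by §2 a single integer $n\geq1$ kills all the groups $\operatorname{Br}V^\sigma/\operatorname{Br}k$.

Let $I$ be the image of $H^2(\mathcal X)\to M$, a map that does not depend on $\sigma$. By (2), each map $H^2(\mathcal X)\to\operatorname{Br}V^\sigma/\operatorname{Br}k$ factors through $I/nI$. This group is finite, because $I$ is the directed union of its finite subgroups $J$ and $|J/nJ|=|J[n]|\leq|M[n]|$. Let $A$ consist of one lift of each element of $I/nI$. ∎

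Fix such a set $A$. Let $K/k$ be the splitting field of $G$. Its Galois group $\Delta$ is a subgroup of $\operatorname{Aut}\bar G=\mathbf F_p^*$.

**Lemma 4.** *Let $W=V^\sigma$ and $b\in H^2(W)$. If $b_K\in H^2(W_K)$ is $\bar G$-invariant, then $b\in f_\sigma^*H^2(\mathcal X)$.*

*Proof.* Consider the spectral sequence of the Galois cover $W_K\to\mathcal X_K$:
$$E_2^{i,j}=H^i(\bar G,H^j(W_K))\Longrightarrow H^{i+j}(\mathcal X_K).$$
We show that both differentials leaving position $(0,2)$ vanish. Recall that for a trivial $\bar G$-module $D$ we have $H^2(\bar G,D)\cong D/pD$ and $H^3(\bar G,D)\cong D[p]$, functorially in $D$.

By (2), the module $H^1(W_K)$ is trivial and divisible. So $E_2^{2,1}=0$.

The fixed point $z$ gives a morphism $BG_{\bar k}=[\operatorname{Spec}\bar k/\bar G]\to\mathcal X_K$. The composite
$$E_2^{3,0}=H^3(\bar G,\mu(K))\to H^3(\mathcal X_K)\to H^3(BG_{\bar k})=H^3(\bar G,\mu(\bar k))$$
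is the inclusion $\mu_p(K)\subset\mu_p(\bar k)$. So the edge map is injective, and every differential arriving at position $(3,0)$ vanishes.

Thus $b_K$ comes from $H^2(\mathcal X_K)$. By corestriction, $[K:k]\,b$ comes from $H^2(\mathcal X)$.

Next let $f_{\sigma*}$ be the trace along the finite étale map $f_\sigma$. The class $f_\sigma^*f_{\sigma*}b-pb$ becomes $\sum_{g\in\bar G}g^*b_K-pb_K=0$ over $K$, so by (2) it comes from $\operatorname{Br}k$. Hence $pb$ also comes from $H^2(\mathcal X)$. As $[K:k]$ is prime to $p$, so does $b$. ∎

Call $\sigma$ *general* if every element of $M$ fixed by the $\sigma$-twisted Galois action is fixed by $\bar G$.

**Lemma 5.** *Let $\sigma$ be general, let $W=V^\sigma$, and let $(y_v)\in W(k_\Omega)$ be orthogonal to $f_\sigma^*A$. Then there are $g_v\in G(k_v)$ such that $(g_vy_v)\in\mathrm{BM}(W)$.*

*Proof.* Since $W$ has points everywhere locally, $\operatorname{Br}K$ injects into $H^2(W_K)$. Let $b\in H^2(W)$ and $g\in\bar G$. As $\sigma$ is general, $g$ fixes the image of $b$ in $M$. By (2),
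$$c(g,b):=g^*b_K-b_K\in\operatorname{Br}K.$$
This is additive in $b$. It is additive in $g$ because $\bar G$ fixes $\operatorname{Br}K$. Also $c(\delta g,b)=\delta c(g,b)$ for $\delta\in\Delta$, because $b$ and the action of $G$ are defined over $k$.

Let $w$ be a place of $K$ above a place $v$ of $k$. There are two cases.

* If $K_w=k_v$, then $w$ identifies $\bar G$ with $G(k_v)$, and $\operatorname{inv}_wc(g,b)=\operatorname{inv}_v\big(b(gy_v)-b(y_v)\big)$.
* If $K_w\ne k_v$, then some $\delta\ne1$ in $\Delta$ fixes $w$. The endomorphism $\delta-1$ of $\bar G$ is bijective, so $G(k_v)=0$. Moreover $\operatorname{inv}_wc((\delta-1)g,b)=0$ for all $g$, so $\operatorname{inv}_wc(g,b)=0$ for all $g$.

It follows that
$$\langle(g_v),b\rangle=\sum_v\operatorname{inv}_v\big(b(g_vy_v)-b(y_v)\big)$$
defines a bi-additive pairing between $\bigoplus_vG(k_v)$ and the finite group $\operatorname{Br}W/\operatorname{Br}k$.

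Suppose that $b\in H^2(W)$ represents an element of the right kernel. By the two cases above, all local invariants of every $c(g,b)$ vanish. So $b_K$ is $\bar G$-invariant, and $b$ comes from $H^2(\mathcal X)$ by Lemma 4. By Lemma 3 and our hypothesis, $b$ is orthogonal to $(y_v)$.

The character $b\mapsto-\sum_v\operatorname{inv}_vb(y_v)$ of $\operatorname{Br}W/\operatorname{Br}k$ therefore kills the right kernel. By duality for finite abelian groups, it equals $\langle(g_v),\cdot\rangle$ for some $(g_v)$. This says that $(g_vy_v)\in\mathrm{BM}(W)$. ∎

## 5. Choosing the twist

We need a standard consequence of Poitou–Tate duality (compare [NSW08, §9.2]).

**Lemma 6.** *Let $L/k$ be a finite Galois extension splitting $\hat G$, and let $C$ be the finite group*
$$C=\ker\big(H^1(k,\hat G)\to H^1(L,\hat G)\big)=H^1(\operatorname{Gal}(L/k),\hat G).$$
*Let $S$ be a finite set of places containing the archimedean ones. Suppose that classes $\tau_v\in H^1(k_v,G)$, for $v\in S$, satisfy*
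$$\sum_{v\in S}\operatorname{inv}_v(\chi\cup\tau_v)=0\quad\text{for all }\chi\in C.$$
*Then there is $\sigma\in H^1(k,G)$ with $\sigma_v=\tau_v$ for $v\in S$, which is unramified at every $v\notin S$ that does not split completely in $L$.*

*Proof.* Extend $(\tau_v)$ by zero to an element $\tau$ of the group $P$ of (PT). Let $U\subset P$ be the open subgroup of families that vanish on $S$ and are unramified at every $v\notin S$ not split completely in $L$. We must show that $\tau$ vanishes in the discrete group $P/(U+\operatorname{im}H^1(k,G))$.

By (PT), a character of this group is given by some $\chi\in H^1(k,\hat G)$. By local duality, $\chi_v=0$ at every $v\notin S$ that splits completely in $L$. The primes of $L$ above these places have density one. So the homomorphism $\chi|_{\Gamma_L}:\Gamma_L\to\hat G$ is zero by Chebotarev's theorem. Thus $\chi\in C$, and the character kills $\tau$. ∎

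*Proof of Proposition 2.*

**Step 1: the field $L$.** Choose a finite Galois extension $L/k$ such that $z\in V(L)$ and $\Gamma_L$ acts trivially on $\bar G$, $\hat G$ and $M$. The fixed point gives a morphism $BG_L\to\mathcal X$. As $L$ grows, the groups $H^2(BG_L)=H^2(\bar G\times\Gamma_L,\mu(\bar k))$ have direct limit $H^2(\bar G,\mu(\bar k))=0$. So after enlarging $L$ we may assume that the finite set $A$ pulls back to zero on $BG_L$.

Since $z$ is fixed by $\bar G$, it is an $L$-point of every twist $V^\sigma$, and the composite $\operatorname{Spec}L\to V^\sigma\to\mathcal X$ factors through $BG_L$. Therefore
$$(f_\sigma^*a)(z)=0\ \text{ in }\operatorname{Br}L\qquad\text{for all }a\in A\text{ and all }\sigma.\tag{3}$$

**Step 2: the set $S$.** Let $C$ be as in Lemma 6. Let $B\subset\operatorname{Br}X$ be the finite subgroup generated by the restrictions to $X$ of the elements of $A$ and by the classes $\chi\cup[Y]$ for $\chi\in C$. By (FL), after changing $(x_v)$ outside $S_0$, we may assume that it is adelic and orthogonal to $B$.

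Choose a finite set $S\supset S_0$ containing the archimedean places, and a model of the torsor $Y\to X$ over the $S$-integers. For $S$ large enough, the following hold at every $v\notin S$:

* (a) $x_v\in X(\mathcal O_v)$, and $B$ vanishes on $X(\mathcal O_v)$;
* (b) every unramified class in $H^1(k_v,G)$ equals $[Y](x)$ for some $x\in X(\mathcal O_v)$.

Property (a) follows by spreading out $B$, since $\operatorname{Br}\mathcal O_v=0$. For (b), twist $Y_{\mathcal O_v}$, together with its linear embedding, by the unramified class. For almost all $v$ the result is smooth over $\mathcal O_v$, and its special fibre is a geometrically irreducible closed subvariety of an affine space (by Hilbert's Theorem 90). Its dimension, degree and ambient dimension depend neither on $v$ nor on the class. For large $v$, the Lang–Weil estimate and Hensel's lemma give an $\mathcal O_v$-point of the twist, and we take $x$ to be its image.

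By (a),
$$\sum_{v\in S}\operatorname{inv}_v\beta(x_v)=0\qquad\text{for all }\beta\in B.\tag{4}$$

**Step 3: the twist.** Put $\tau_v=[Y](x_v)$ for $v\in S$. Choose a place $u\notin S$ that splits completely in $L$, and a nonzero class $\tau_u\in H^1(k_u,G)=\operatorname{Hom}(\Gamma_{k_u},\bar G)$. The elements of $C$ vanish at $u$. So (4), applied to the classes $\chi\cup[Y]$, shows that Lemma 6 applies to $S\cup\{u\}$. Let $\sigma$ be the resulting class.

Since $L$ embeds in $k_u$ and $\sigma_u\ne0$, the homomorphism $\sigma|_{\Gamma_L}:\Gamma_L\to\bar G$ is nonzero, hence surjective. The twisted action of $\Gamma_L$ on $M$ is the action through this homomorphism. So $\sigma$ is general.

**Step 4: the local points.** Define $y_v\in V^\sigma(k_v)$ as follows.

* If $v\in S$, let $y_v\in Y^\sigma(k_v)$ be a lift of $x_v$. It exists because $\sigma_v=[Y](x_v)$.
* If $v\notin S$ splits completely in $L$, let $y_v$ be the image of $z$ under a $k$-embedding $L\to k_v$.
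* Otherwise $\sigma_v$ is unramified. Using (b), let $y_v\in Y^\sigma(k_v)$ be a lift of a point of $X(\mathcal O_v)$.

The classes in $f_\sigma^*A$ vanish at $y_v$ for every $v\notin S$, by (3) in the second case and by (a) in the third. Hence $(y_v)$ is orthogonal to $f_\sigma^*A$, by (4).

Lemma 5 now gives a point $(g_vy_v)\in\mathrm{BM}(V^\sigma)$. For $v\in S$, the point $g_vy_v$ still lies in $Y^\sigma$ above $x_v$. By the moving principle, we can move the remaining components into $Y^\sigma$. The result is a point of $\mathrm{BM}(Y^\sigma)$ that lies above $x_v$ for every $v\in S_0$. This proves Proposition 2, and with it Theorem 1. ∎
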